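# Exponential mixing of point processes on the line without the Markov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Heydenreich and Jansen asked whether a stationary point process on the line inherits exponential mixing from its spacings. They proved exponential decay of the pair correlation for Markov spacings that are positive or reversible. We replace the Markov property by exponential loss of memory in the mean, remove the positivity-or-reversibility assumption, and strengthen the conclusion to exponential β-mixing and decay of correlations of every order. The memory rate is sharp: no subexponential rate suffices, even for bounded, spread-out, 1-dependent spacings. For positive, geometrically ergodic Markov spacings we obtain a necessary and sufficient condition for exponential β-mixing.

## 1. Introduction

Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary sequence in a standard Borel space. Let $Z_n=z(\xi_n)$ be real and integrable, with mean $\mu>0$. One may take $\xi=Z$. Put $X_0=0$ and $X_n-X_{n-1}=Z_n$, and write $S_n=Z_1+\dots+Z_n$. Let $\Phi$ be the stationary point process with intensity $1/\mu$ and Palm version $\Phi^0=\sum_n\delta_{X_n}$. Its construction is recalled in Section 6.

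Write $\|\nu-\nu'\|=\sup_B|\nu(B)-\nu'(B)|$. Let $\beta_\Phi(t)$ be this distance between the joint law of $(\Phi|_{(-\infty,0]},\Phi|_{[t,\infty)})$ and the product of its marginals. The letters $C,c$ denote positive constants that may change from line to line.

### Previous results

For independent spread-out spacings with an exponential moment, the renewal theorem holds at an exponential rate (Stone [13]; see [10] for the converse). Heinrich [8] bounded $\beta_\Phi$ for renewal processes. Berbee [2] proved a qualitative renewal theorem in total variation for weak Bernoulli increments. Exponential rates are known for block factors (Alsmeyer and Hoefs [1]) and for classes of Markov random walks (Fuh [7]).

The closest result is the main theorem of Chan, Heydenreich and Jansen [5]. They assume that the spacings are $k$-step Markov, geometrically ergodic, spread out, and either positive or reversible, and that
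$$\limsup_n n^{-1}\log\mathbb E e^{sS_n}<\infty\quad\text{for small }|s|.\tag{1}$$
They conclude that $\operatorname{Cov}(\Phi(B_1),\Phi(B_2+t))=O(e^{-ct})$ for bounded intervals $B_1,B_2$.

### New results

We use four hypotheses.

* **(H1) Mixing.** $\beta(n):=\mathbb E\|\mathbb P(\xi_{>n}\in\cdot\mid\xi_{\le0})-\mathbb P(\xi_{>n}\in\cdot)\|\le Ce^{-cn}$.
* **(H2) Mean loss of memory.** $\delta(n):=\mathbb E\|\mathbb P(\xi_1\in\cdot\mid\xi_{\le0})-\mathbb P(\xi_1\in\cdot\mid\xi_{-n+1},\dots,\xi_0)\|\le Ce^{-cn}$.
* **(H3) Growth.** $\mathbb P(|S_n|>K_0n)\le Ce^{-cn}$ for some $K_0$.
* **(H4) Spread out.** For some $r\ge1$, the conditional law of $S_r$ given $(\xi_i)_{i\notin[1,r]}$ has a nonzero absolutely continuous part with positive probability.

**Theorem 1.** *Assume (H1)–(H4).*

(a) *$\beta_\Phi(t)\le Ce^{-ct}$, and $\Phi((0,1])$ has a finite exponential moment.*

(b) *If $F$ is a function of $\Phi|_{(-\infty,0]}$ and $F'$ is a function of $\Phi|_{[t,\infty)}$, then*
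$$|\operatorname{Cov}(F,F')|\le Ce^{-ct}\|F\|_4\|F'\|_4 .$$
*This applies in particular to all finite products of counts of bounded Borel sets.*

(c) *The renewal measure $\mathcal U=\sum_{n\ge0}\mathbb P(S_n\in\cdot)$ satisfies, for $t\geq 0$,*
$$|\mathcal U-\mu^{-1}\mathrm{Leb}|([t,\infty))+\mathcal U((-\infty,-t])\le Ce^{-ct}.$$

The next theorem shows that mixing of the spacings cannot replace (H2), and that the exponential rate in (H2) cannot be relaxed. Put $\Gamma(t)=\operatorname{Cov}(\Phi([0,\frac12]),\Phi([t,t+\frac12]))$.

**Theorem 2.** *There are stationary 1-dependent sequences $\xi=Z$ such that $Z_0$ is uniform on $[2,3]$ and its conditional density given $(Z_i)_{i\ne0}$ lies in $[\frac12,2]$ on that interval. They therefore satisfy (H1), (H3) and (H4). Either of the following can be arranged.*

(a) *$\limsup_{t\to\infty}t^2(\log t)|\Gamma(t)|>0$.*

(b) *For a prescribed positive nonincreasing sequence $\gamma_n$ with $\gamma_n^{1/n}\to1$, we have $\delta(n)\le\gamma_n$ for all $n$, but $\Gamma(t)$ is not $O(e^{-ct})$ for any $c>0$.*

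**Theorem 3.** *Let $\xi=Z$ be positive and $k$-step Markov, and assume (H1). Then $\beta_\Phi$ decays exponentially if and only if (H3) and (H4) hold.*

**Theorem 1 contains the main theorem of [5].** Take $\xi_n=(Z_{n-k+1},\dots,Z_n)$, so that $\delta(n)=0$ for $n\ge1$. A stationary Markov chain with $\|P^n(x,\cdot)-\pi\|\le C(x)q^n$, $q<1$, satisfies (H1); see [10] and [3, Theorem 3.7]. Chernoff's bound and (1) give (H3). The spread-out assumption of [5] makes the law of $(\xi_1,\xi_{n_0+1},Z_2+\dots+Z_{n_0})$ nonsingular with respect to $\pi\otimes\pi\otimes\mathrm{Leb}$, for some $n_0$. With the Markov property, this gives (H4).

**An example with infinite memory.** Let $Z_n=\mu+\xi_n$, where $\xi_n=\sum_{j\ge1}\phi_j\xi_{n-j}+e_n$. Assume that $\phi_j$ decays exponentially and that $1-\sum\phi_js^j\ne0$ for complex $|s|\le1$. Let the $e_n$ be i.i.d. and centred, with an exponential moment and a density of bounded variation.

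Then $\xi$ is a causal moving average with exponentially decaying coefficients, which gives (H3). Shifting an innovation by $x$ changes its law by at most $C|x|$, which gives (H2). Likewise, adding a deterministic sequence $(x_n)_{n\ge1}$ to $\xi_{>0}$ changes its conditional law given $\xi_{\le0}$ by at most $C\sum|x_n|$. This gives (H1) and, on shifting a single coordinate, (H4). In general these spacings are neither Markov, positive nor reversible.

**Method.** Regeneration constructions for chains with infinite memory, such as [6], use uniform control of the dependence on the past. Hypothesis (H2) gives only an average. We work instead on the tree of finite histories, with a metric in which the transition operator contracts. An operator version of Kendall's argument [9] then gives exponential return times to a ball of this tree, and a coupling completes the proof.

## 2. The chain of finite words

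We assume (H1)–(H4) in Sections 2–6. Put $K=3K_0$ and $A_n=\{\max_{i\le n}|S_i|>Kn\}$. Writing $S_i=S_{i+n}-(S_{i+n}-S_i)$, we get from (H3) that
$$\mathbb P(A_n)\le Ce^{-cn}.\tag{2}$$

A *word* $w$ is a finite, possibly empty, string of values of $\xi$. Let $|w|$ be its length and $w_{(j)}$ its suffix of length $\min(j,|w|)$. For $w\neq\varnothing$, let $w^-$ be $w$ with its first letter deleted, and put $\nabla f(w)=f(w)-f(w^-)$.

Fix a regular version $g(w,\cdot)$ of the law of $\xi_{k+1}$ given $\xi_1\cdots\xi_k=w$. Under $\mathbb P_w$, letters $\xi_1,\xi_2,\dots$ are appended successively to $w$ using $g$. Then $W_n=w\xi_1\cdots\xi_n$ is a Markov chain, whose transition operator we call $Q$. The sums $S_n$ always refer to the appended letters. The law $\mathbb P_\varnothing$ is the stationary law of $\xi_{>0}$.

Write $\langle f\rangle_k=\mathbb Ef(\xi_1\cdots\xi_k)$, so that $\langle Qf\rangle_k=\langle f\rangle_{k+1}$. Put
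$$h_j(w)=\|g(w,\cdot)-g(w_{(j)},\cdot)\|.$$
Conditional Jensen gives $\langle h_j\rangle_k\le\delta(j)$ for all $k$. Coupling maximally one letter at a time, as in [4], gives
$$\|\mathbb P_w-\mathbb P_{w_{(j)}}\|\le\sum_{i\ge0}Q^ih_{j+i}(w)\qquad(|w|\ge j).\tag{3}$$

For $w\ne\varnothing$ and $n\geq 0$, define
$$a_n(w)=|\mathbb P_w(A_n)-\mathbb P_{w^-}(A_n)|,\qquad b_n(w)=\|\mathbb P_w(\xi_{>n}\in\cdot)-\mathbb P_{w^-}(\xi_{>n}\in\cdot)\|.$$
Both are at most $b_0(w)$, and $\langle b_0\rangle_k\le Ce^{-ck}$ by (3). By stationarity, we also have $\langle a_n\rangle_k\le2\mathbb P(A_n)$ and $\langle b_n\rangle_k\le2\beta(n)$. Hence $\langle a_n+b_n\rangle_k\le Ce^{-c(n+k)}$. We can therefore fix $\rho<1$ so close to $1$ that
$$V_0(w)=1+\rho^{-4|w|}\sum_{n\ge0}\rho^{-n}(a_n+b_n)(w),\qquad V_0(\varnothing)=1,$$
satisfies $\sup_k\langle V_0\rangle_k<\infty$.

Let $\Lambda f(w)=\sum_{j=0}^{|w|}\rho^jf(w_{(j)})$. For the seminorm $\sup_k\langle|f|\rangle_k$, the operators $Q$ and $\Lambda$ have norms at most $1$ and $(1-\rho)^{-1}$. So for small $\eta>0$ the function
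$$V=\sum_{i\ge0}(\rho^{1/4}Q+\eta\Lambda)^iV_0,$$
with values in $[1,\infty]$, has $\sup_k\langle V\rangle_k<\infty$. At every word it satisfies
$$V\ge V_0,\qquad QV\le\rho^{-1/4}V,\qquad\Lambda V\le CV.\tag{4}$$

Give the edge from $w^-$ to $w$ the length $\ell(w)=\rho^{2|w|}V(w)$. Then
$$Q^n\ell\le\rho^n\ell,\qquad (a_n+b_n)(w)\le\rho^{n+2|w|}\ell(w).\tag{5}$$
The distance from $w$ to the empty word is $D(w)=\sum_{j=1}^{|w|}\ell(w_{(j)})$. Define
$$M=1+2\sup_k\langle D\rangle_k<\infty,\qquad G=\{D<M\},\qquad\chi=(1-D/M)_+ .$$
The set $G$ contains $\varnothing$ and is closed under $w\mapsto w^-$.

Call a complex measurable function $f$ on words *admissible* if $|f|\le1$ and $|\nabla f|\le\ell$. The function $\chi$ is admissible. So is each $h_j$, because $|\nabla h_j|\le b_0$.

**Lemma 4.** *For admissible $f$, the limit $\bar f=\lim_n\langle f\rangle_n$ exists. Uniformly in such $f$,*
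$$|\nabla Q^nf|\le Ce^{-cn}\ell,\qquad\sup_G|Q^nf-\bar f|\le Ce^{-cn}.$$

*Proof.* Let $|w|=k\ge1$. We have
$$\nabla Q^nf(w)=\mathbb E_w\nabla f(W_n)+(\mathbb E_w-\mathbb E_{w^-})f(w^-\xi_1\cdots\xi_n).$$
So (5) gives
$$|\nabla Q^nf(w)|\le(\rho^n+2\rho^{2k})\ell(w).\tag{6}$$

For a second bound, note that $|f(v)-f(v_{(j)})|\le\rho^j\Lambda V(v)\le C\rho^jV(v)$ for every word $v$. Under both $\mathbb P_w$ and $\mathbb P_{w^-}$, replace $f(W_n)$ by $f(\xi_{m+1}\cdots\xi_n)$, where $m=\lfloor n/2\rfloor$. By (4), which also gives $V(w^-)\le C\rho^{-k}V(w)$,
$$|\nabla Q^nf(w)|\le C\rho^{n/4}\big(V(w)+V(w^-)\big)+2b_m(w)\le C\rho^{n/4-3k}\ell(w).\tag{7}$$
Use (6) when $k\ge n/20$ and (7) otherwise. This gives $|\nabla Q^nf|\le C\rho^{n/10}\ell$.

Finally, $Q^nf(\varnothing)=\langle f\rangle_n$, and $|\langle f\rangle_n-\langle f\rangle_{n-1}|\le\langle\ell\rangle_n\le C\rho^{2n}$ by stationarity. Summing gradients along the suffixes of $w\in G$ proves the second estimate. ∎

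Summing (5) along suffixes, and applying Lemma 4 to $h_j$, we obtain uniformly for $w\in G$
$$\mathbb P_w(A_n)\le Ce^{-cn},\qquad\|\mathbb P_w(\xi_{>n}\in\cdot)-\mathbb P_\varnothing\|\le Ce^{-cn},\tag{8}$$
$$Q^nh_j(w)\le Ce^{-cj}\qquad(n\ge j).\tag{9}$$

## 3. Returns to $G$

We apply Kendall's generating-function argument to an operator renewal equation of the kind used by Sarig [11].

**Lemma 5.** *Let $U_n,F_n$ $(n\ge1)$ be bounded operators on a complex Banach space, with $U_n=F_n+\sum_{0<i<n}F_iU_{n-i}$. Suppose that $\|U_n-p\Pi\|\le Ce^{-cn}$, where $p>0$ and $\Pi$ is a bounded projection. Suppose also that $F(s)=\sum s^nF_n$ converges and is uniformly bounded for $|s|<1$. Then $\|F_n\|\le Ce^{-cn}$ and $F(1)\Pi=\Pi$.*

*Proof.* For $|s|<1$,
$$(I-F(s))^{-1}=I+\sum s^nU_n=\frac{p\Pi}{1-s}+A(s),\tag{10}$$
where $A$ is analytic in a disc of radius greater than $1$. The function $B(s)=p\Pi+A(s)(I-s\Pi)$ is analytic in the same disc. For $|s|<1$ it equals $(I-F)^{-1}(I-s\Pi)$. Hence, using (10),
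$$B^{-1}=(I-\Pi)(I-F)+\frac{\Pi(I-F)}{1-s}=(I-\Pi)(I-F)+\frac{I-A(I-F)}p .$$
This is bounded on the open unit disc. By the Neumann series, $B$ is invertible on the closed unit disc, and hence on a larger disc. Thus $I-F=(I-s\Pi)B^{-1}$ extends analytically to that disc, and Cauchy's estimates give the bound on $F_n$. Finally, let $s\to1$ in $(I-F)p\Pi=(1-s)(I-(I-F)A)$. ∎

For $w\in G$, let $0=\tau_0<\tau_1<\cdots$ be the successive times at which $W_n\in G$.

**Lemma 6.** *$\sup_{w\in G}\mathbb P_w(\tau_1>n)\le Ce^{-cn}$.*

*Proof.* Use the Banach space of measurable functions on $G$ with finite norm $\|f\|=\sup|f|+\sup|\nabla f|/\ell$. If $\|f\|\le1$, then $\chi f$, extended by zero, is admissible. On $G$ define
$$U_nf=Q^n(\chi f),\qquad F_nf(w)=\mathbb E_w\Big[(\chi f)(W_n)\prod_{0<i<n}(1-\chi(W_i))\Big].$$
These operators satisfy the renewal equation of Lemma 5. Lemma 4 gives the hypothesis on $U_n$, with $p=\bar\chi\ge\frac12$ and $\Pi f=\overline{\chi f}/p$.

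To bound $F(s)$, take $\|f\|\le1$ and a finitely supported sequence with $|c_n|\le1$. Put
$$\Theta(w,\xi)=\sum_nc_n(\chi f)(W_n)\prod_{0<i<n}(1-\chi(W_i)).$$
Then $\Theta=\Theta_1$ for the backward recursion
$$\Theta_n=c_n(\chi f)(W_n)+(1-\chi(W_n))\Theta_{n+1}.$$
The recursion gives $|\Theta_n|\le1$, and then $|\Theta(w,\xi)-\Theta(w^-,\xi)|\le2\sum_n\ell(W_n)$. By (5),
$$\Big|\nabla\sum_nc_nF_nf\Big|\le2\sum_nQ^n\ell+2b_0\le C\ell .$$
Thus $\|\sum c_nF_n\|\le C$. It follows that $F(s)$ converges and is uniformly bounded for $|s|<1$.

Lemma 5 now gives $\sum_iF_i1=1$, and
$$\mathbb P_w(\tau_1>n)\le\mathbb E_w\prod_{i=1}^n(1-\chi(W_i))=\sum_{i>n}F_i1(w)\le Ce^{-cn}.\qquad∎$$

Put
$$R_j=\tau_j-\tau_{j-1}+\max_{\tau_{j-1}\le i\le\tau_j}|S_i-S_{\tau_{j-1}}|.$$
By Lemma 6 and (8), $R_j$ has an exponential tail conditionally on the history up to $\tau_{j-1}$, with uniform constants. Chernoff's bound gives, for $w\in G$,
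$$\mathbb P_w\Big(\tau_n+\max_{i\le\tau_n}|S_i|>Cn\Big)\le\mathbb P_w(R_1+\dots+R_n>Cn)\le e^{-n}.\tag{11}$$

For $u\ge0$, let $\sigma_u$ be the first $\tau_j$ with $S_{\tau_j}\ge u$.

**Lemma 7.** *There is $\alpha>0$ such that, uniformly for $w\in G$ and $u\ge0$, each of the following events has $\mathbb P_w$-probability at most $Ce^{-cn}$:*
$$\{S_i\le\alpha i\text{ for some }i\ge n\},\qquad\{\sigma_u>C(u+n)\},\qquad\{S_{\sigma_u}-u>n\}.$$

*Proof.* By (8), each fixed $S_m$ is tight uniformly on $G$, and $\xi_{>m}$ is uniformly close to stationarity for large $m$. The ergodic theorem then shows that $\mathbb P_w(\inf_{i\ge N}S_i/i>\mu/2)\to1$ as $N\to\infty$, uniformly on $G$. Also, $S_{\tau_N}/N$ is uniformly bounded in $L^2$. So we can fix $N$ with $\mathbb E_wS_{\tau_N}\ge1$ on $G$.

Choose $\alpha>0$ with $2\alpha\,\mathbb E_w\tau_N\le\frac12$ on $G$. By the uniform exponential moments and Taylor's formula, there is $\lambda>0$ for which
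$$\exp\big(-\lambda(S_{\tau_{jN}}-2\alpha\tau_{jN})\big),\qquad j\ge0,$$
is a supermartingale. Hence, outside an event of probability $Ce^{-cn}$, we have both
$$S_{\tau_{jN}}>2\alpha\tau_{jN}-\frac{\alpha n}2\ \text{ for all }j,\qquad\max_{i\le nN}R_i\le\frac{\alpha n}{4N}.$$
Take the first $j$ with $\tau_{jN}\ge n$. Then $|S_{\tau_{jN}}-S_n|\le\alpha n/2$, so $S_n>\alpha n$. A union bound proves the first claim.

The second claim follows from the first and (11), both applied with $\lceil u/\alpha\rceil+n$ in place of $n$.

For the third claim, the strong Markov property shows that the expected number of $j$ with $S_{\tau_j}$ in a given unit interval is at most $\sup_{v\in G}\sum_i\mathbb P_v(S_i\le1)\le C$. An overshoot greater than $n$ requires $S_{\tau_j}\in[u-i-1,u-i)$ and $R_{j+1}>n+i$ for some $i,j\ge0$. Its probability is therefore at most $C\sum_{i\ge0}e^{-c(n+i)}$. ∎

## 4. Translation of the sums

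The following qualitative lemma is in the spirit of Berbee [2]. For a finite integer interval $I$, write $S_I=\sum_{i\in I}Z_i$. Let $\Delta_{|I|}(u)$ be the total variation distance between the laws of $(\xi_{I^c},S_I+u)$ and $(\xi_{I^c},S_I)$.

**Lemma 8.** *$\Delta_n(u)\to0$ for every $u\in\mathbb R$.*

*Proof.* Equip the pairs $(\xi,y)$ with the measure $\mathbb P\otimes\mathrm{Leb}$. The σ-fields $\mathcal T_I=\sigma(\xi_{I^c},y+S_I)$ decrease as $I$ grows, and the measure is σ-finite on each of them.

*Step 1. A bounded $f$ that is measurable for every $\mathcal T_I$, modulo null sets, does not depend on $y$.*

Let $I=[i+1,i+r]$. Obtain $\xi'$ from $\xi$ by resampling $\xi_I$ conditionally on $\xi_{I^c}$, and put $\zeta_i=S_I(\xi')-S_I(\xi)$. The law $\lambda$ of $\zeta_i$ does not depend on $i$. By (H4) it has a nonzero absolutely continuous part.

For $\varphi\in C_c(\mathbb R)$, let $f_\varphi(\xi,x)=\int f(\xi,y+x)\varphi(y)\,dy$. This function is bounded, and uniformly continuous in $x$ uniformly in $\xi$. Measurability for $\mathcal T_I$ gives $f_\varphi(\xi',0)=f_\varphi(\xi,\zeta_i)$ almost surely. The sequences $\xi,\xi'$ have the same law and agree off $I$. Approximating $f_\varphi(\cdot,0)$ by cylinder functions therefore gives
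$$\mathbb E|f_\varphi(\xi,\zeta_i)-f_\varphi(\xi,0)|\to0\qquad(i\to\infty).$$

Since $\xi$ is mixing, the law of $(\xi,\zeta_i)$ converges to $\mathbb P\otimes\lambda$ on measurable rectangles. Approximation by step functions in $x$ now yields $f_\varphi(\xi,x)=f_\varphi(\xi,0)$ for $\mathbb P\otimes\lambda$-almost all $(\xi,x)$.

Let $\varphi$ range over a countable set that is dense in $L^1$. For almost every $\xi$, we find that $\lambda$-almost every $x$ is a period of $f(\xi,\cdot)\in L^\infty$. The periods form a closed subgroup of positive Lebesgue measure, so they form all of $\mathbb R$.

*Step 2.* Let $\psi$ be integrable, with $\int\psi(\xi,y)\,dy=0$ almost surely. Then
$$\sup\Big\{\Big|\int f\psi\Big|:\ |f|\le1,\ f\text{ is }\mathcal T_I\text{-measurable}\Big\}\to0\quad\text{as }I\uparrow\mathbb Z.\tag{12}$$
Indeed, each $L^\infty(\mathcal T_I)$ is weak-* closed. So a weak-* cluster point of near-maximisers is measurable for every $\mathcal T_I$. By Step 1, its integral against $\psi$ is zero.

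*Step 3.* By (H4) there is an event $E$ of positive probability such that the law of $(\xi_{[1,r]^c},S_r)$ restricted to $E$ is absolutely continuous with respect to $\mathrm{Law}(\xi_{[1,r]^c})\otimes\mathrm{Leb}$. For an interval $J$, let $E_J$ be the union of the translates of $E$ whose blocks of length $r$ lie in $J$. By Fubini's theorem, the law of $(\xi_{J^c},S_J)$ restricted to $E_J$ has a density $p_J$ with respect to $\mathrm{Law}(\xi_{J^c})\otimes\mathrm{Leb}$.

Put $\psi_J(\xi,y)=p_J(\xi_{J^c},y+S_J)$. For $I\supset J$, the map $(\xi_{I^c},y+S_I)$ carries the measure with density $\psi_J$ to the law of $(\xi_{I^c},S_I)$ restricted to $E_J$. Applying (12) to $\psi_J(\xi,y-u)-\psi_J(\xi,y)$ gives $\limsup_n\Delta_n(u)\le\mathbb P(E_J^c)$. By ergodicity, this bound tends to zero as $J\uparrow\mathbb Z$. ∎

**Lemma 9.** *For every $L>0$ there is $m$ such that, for all $w,w'\in G$ and $|u|\le L$,*
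$$\|\mathbb P_w((S_m+u,\xi_{>m})\in\cdot)-\mathbb P_{w'}((S_m,\xi_{>m})\in\cdot)\|\le\tfrac14 .$$

*Proof.* Write $m=2j+n$ and $L'=L+2Kj$. For a word $v$, let $\kappa_v^x$ be the law of $(S_n+x,\xi_{>n})$ under $\mathbb P_v$. The function $q_v(x)=\|\kappa_v^x-\kappa_v^0\|$ is subadditive. Averaging $q_v(x)\le q_v(x')+q_v(x-x')$ over $|x'|\le L'$ gives
$$\sup_{|x|\le L'}q_v(x)\le\frac1{L'}\int_{-2L'}^{2L'}q_v(x)\,dx.$$
If $v$ is a word of length $j$ with the stationary law, then $\mathbb Eq_v(x)\le\Delta_n(x)$.

Under $\mathbb P_w$, put $v=\xi_{j+1}\cdots\xi_{2j}$. By (3) and (9), replacing the conditional future law $\mathbb P_{W_{2j}}$ by $\mathbb P_v$ costs at most $Ce^{-cj}$ in total variation. By (8), the law of $v$ is within $Ce^{-cj}$ of the stationary one, and $|u+S_{2j}|\le L'$ outside probability $Ce^{-cj}$. So the law of $(S_m+u,\xi_{>m})$ is within
$$Ce^{-cj}+\frac1{L'}\int_{-2L'}^{2L'}\Delta_n(x)\,dx$$
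of the stationary average of $\kappa_v^0$. That average depends on neither $w$ nor $u$. Choose $j$ large, and then $n$ large using Lemma 8 and dominated convergence. ∎

## 5. Exact coupling

We follow the classical scheme of repeated coupling attempts for renewal processes.

**Proposition 10.** *Let $w,w'\in G$ and $s,s'\in\mathbb R$. There is a coupling of $\xi\sim\mathbb P_w$ and $\xi'\sim\mathbb P_{w'}$, with random indices $T,T'$, such that*
$$s+S_T=s'+S'_{T'},\qquad\xi_{T+i}=\xi'_{T'+i}\quad(i\ge1),$$
*and, with uniform constants,*
$$\Pr\big(T+T'>C(|s-s'|+n)\big)\le Ce^{-cn}.$$

*Proof.* By Lemma 7, fix $L$ such that the overshoot exceeds $L$ with probability at most $\frac12$. Take $m$ from Lemma 9, and let $k$ be a large integer chosen below.

Each of two walkers has a word and a position. A round starts with both words in $G$ and the positions at some distance $u$. It has four steps.

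1. The walker that is behind runs for time $\sigma_u$. If the new distance exceeds $L$, the round ends in failure.
2. Append $m+k$ letters to each word, coupling the pairs (new position, last $k$ letters) maximally.
3. If these pairs agree, append one letter at a time to both words, coupled maximally, for as long as the letters agree. The round succeeds if they agree forever.
4. After a disagreement in step 2 or 3, run each walker until its word is in $G$. The round ends in failure.

Every block of letters has its correct marginal law given the joint history. So the probability of a cylinder event given a walker's current word is a martingale along the construction. Each walker's sequence, completed using $g$ should it be finite, therefore has the correct law. The same holds conditionally from any stage of the construction.

Suppose step 2 starts from $v,v'\in G$. Let $J$ be the number of letters appended to each word in steps 2 and 3, with $J=\infty$ on success. Lemma 9 gives $\Pr(J=m+k)\le\frac14$. After $i$ agreements in step 3, the words share their last $k+i$ letters. Thus, by (9),
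$$\Pr(J=m+k+i+1)\le Q^{m+k+i}h_{k+i}(v)+Q^{m+k+i}h_{k+i}(v')\le Ce^{-c(k+i)}.$$
Fix $k$ so that these bounds sum to at most $\frac14$. Each round then succeeds with conditional probability at least $\frac14$, and $\Pr(n<J<\infty)\le Ce^{-cn}$.

If $J\le n$, each walker finishes step 4 no later than its $n$-th return to $G$ after the start of step 2. By (11), the number of letters and the displacement in a failed attempt have uniform exponential tails.

Let $u_i$ be the distance at the start of round $i$, and $N_i$ the number of letters appended in that round. For a successful round, count letters only to the end of step 2 and put $u_{i+1}=0$. By Lemma 7 and the preceding paragraph, for a suitable $C_0$ the variable
$$Y_i=(N_i-C_0u_i)_++u_{i+1}$$
has a uniform exponential tail given the earlier rounds. Put $Y_i=0$ after the successful round.

Let $T,T'$ be the indices at the end of step 2 of the successful round. Then
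$$T+T'\le C_0|s-s'|+(C_0+1)\sum_iY_i.$$
More than $n$ rounds occur with probability at most $(3/4)^n$, and $\Pr(Y_1+\dots+Y_n>Cn)\le e^{-n}$. ∎

## 6. Proof of Theorem 1

**Construction of $\Phi$.** Put $H=(-\sup_{n<0}X_n)_+$. It depends only on $\xi_{\le0}$ and satisfies $H\le|Z_0|$. Its shifts are the increments of the running maximum of $X$, so $\mathbb EH=\mu$ by the ergodic theorem. Let $\mathbb P^*$ be the probability measure obtained by restricting $\mu^{-1}\mathbb P\otimes\mathrm{Leb}$ to $\{(\xi,y):0<y\le H\}$. Set
$$\Phi=\sum_n\delta_{y+X_n}.$$

The restriction says that $0$ is the first index with positive position. It is a fundamental domain for the measure-preserving relabelling $(\xi,y)\mapsto((\xi_{n+1})_n,y+Z_1)$, which leaves $\Phi$ unchanged. A translation in $y$ maps it to another fundamental domain, so $\Phi$ is stationary. Summing over relabellings gives Campbell's formula
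$$\mathbb E^*\int f(x,\Phi-x)\,\Phi(dx)=\frac1\mu\int\mathbb Ef(x,\Phi^0)\,dx.\tag{13}$$
Thus $\Phi$ is the required process. This construction uses only ergodicity and $0<\mu<\infty$.

By (2), $H$ and $y$ have exponential tails. By Cauchy–Schwarz,
$$\mathbb E^*f(\xi)\le C(\mathbb Ef(\xi))^{1/2}\qquad(0\le f\le1).\tag{14}$$

**Part (a).** Let $m=\lfloor\varepsilon t\rfloor$, with $\varepsilon>0$ to be chosen and $t$ large. Define $\widetilde{\mathbb P}$ by keeping the $\mathbb P^*$-law of $(y,\xi_{\le m})$ and generating $\xi_{>m}$ from $\mathbb P_{\xi_1\cdots\xi_m}$. The coupling used for (3) gives
$$\mathbb E\|\mathbb P(\xi_{>m}\in\cdot\mid\xi_{\le m})-\mathbb P_{\xi_1\cdots\xi_m}\|\le\sum_{i\ge m}\delta(i).$$
Since $H$ depends only on $\xi_{\le0}$, (14) gives $\|\widetilde{\mathbb P}-\mathbb P^*\|\le Ce^{-cm}$.

Let $\sigma=\min\{n\ge m:\xi_1\cdots\xi_n\in G\}$, so that $\sigma\le\tau_m$. Apply Lemma 7 and (11) with $w=\varnothing$, and then (14). Under either law, outside probability $Ce^{-cm}$, we have $\sigma<\infty$ and
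$$y+X_n>0\ \ (n>m),\qquad|y+X_n|\le C_1m\ \ (0\le n\le\sigma).$$
Suppose $C_1m<t$. On this event, the two restrictions of $\Phi$ that define $\beta_\Phi(t)$ equal
$$\Phi^-=\sum_{n\le m}\delta_{y+X_n}\Big|_{(-\infty,0]},\qquad\Phi^+=\sum_{n>\sigma}\delta_{y+X_n}\Big|_{[t,\infty)}.$$

Let $\nu_{w,s}$ be the law of $\sum_{n\ge1}\delta_{s+S_n}|_{[t,\infty)}$ under $\mathbb P_w$. Under $\widetilde{\mathbb P}$, the conditional law of $\Phi^+$ given $(y,\xi_{\le\sigma})$ is $\nu_{w,s}$, with $w=\xi_1\cdots\xi_\sigma\in G$ and $s=y+X_\sigma$.

For $|s|\le C_1m$, apply Proposition 10 to $(w,s)$ and $(\varnothing,0)$. Outside probability $Ce^{-cm}$, we have $T,T'\le C_2m$, and by (8) all positions up to these indices are at most $(C_1+KC_2)m$. Choose $\varepsilon$ so that this is less than $t$. Then $\|\nu_{w,s}-\nu_{\varnothing,0}\|\le Ce^{-cm}$.

The joint law of the two restrictions is therefore within $Ce^{-ct}$ of a product measure. Its distance from the product of its own marginals is at most three times as large. This proves the bound on $\beta_\Phi$.

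Finally, $\Phi((0,1])\le\#\{n\ge0:S_n\le1\}$. This count has an exponential tail by Lemma 7 and (14).

**Part (b).** Let $\mathbb E^\otimes$ denote expectation when the two restrictions are made independent. For a function $\Psi$ of both restrictions, Cauchy–Schwarz gives
$$|\mathbb E^*\Psi-\mathbb E^\otimes\Psi|\le(2\beta_\Phi(t))^{1/2}(\mathbb E^*\Psi^2+\mathbb E^\otimes\Psi^2)^{1/2}.\tag{15}$$
Take $\Psi=FF'$.

**Part (c).** To bound $\mathcal U((-\infty,-t])$, use (2) at index $\lceil t/K\rceil-1$ for the terms with $n<t/K$, and Lemma 7 for the others. The result is $Ce^{-ct}$.

For $t>1$ and a Borel set $B\subset[t,t+1]$, apply (15), with gap $t-1$, to
$$\Psi=\iint 1_{(-1,0]}(x)\,1_B(x'-x)\,\Phi(dx)\Phi(dx').$$
Since $X_{-n}$ has the law of $-S_n$, (13) gives $\mathbb E^*\Psi=(\mathcal U(B)+\mathcal U(-B))/\mu$. Also $\mathbb E^\otimes\Psi=\mathrm{Leb}(B)/\mu^2$. Hence $|\mathcal U(B)-\mathrm{Leb}(B)/\mu|\le Ce^{-ct}$ uniformly in $B$. Sum over unit intervals. The range $t\le1$ is covered because $\mathcal U$ is locally finite by Lemma 7. ∎

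## 7. Proof of Theorem 2

We place a weak constraint on long sums in each digit of the spacings. Averaging over any one spacing removes every constraint that involves it. Write $\mathrm e(x)=e^{2\pi ix}$.

### One digit

Fix $N\ge10$, $M=6N+1$, and a real $\varepsilon$ with $\kappa:=4N|\varepsilon|\le\frac12$. For digits $d_i\in\{0,\dots,M-1\}$, put $d_I=\sum_{i\in I}d_i$. For an integer interval $J$, define
$$\Xi_J=\sum_{\mathcal I}\prod_{I\in\mathcal I}2\varepsilon\cos(2\pi d_I/M).$$
The sum runs over all families $\mathcal I$ of disjoint subintervals of $J$ with $N$ elements each, including the empty family.

We prove positivity by the ratio induction familiar from the local lemma [12]. The ratio $r_{a,b}=\Xi_{[a,b]}/\Xi_{[a,b-1]}$ equals $1$ if $b-a+1<N$. Otherwise
$$r_{a,b}=1+2\varepsilon\cos(2\pi d_{(b-N,b]}/M)\prod_{b-N<i<b}r_{a,i}^{-1}.\tag{16}$$
Since $(1-4|\varepsilon|)^N\ge\frac12$, induction gives $|r_{a,b}-1|\le4|\varepsilon|$. Hence $\Xi_J>0$.

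Averaging $\Xi_{[a,b]}$ over a uniform digit $d_i$ gives $\Xi_{[a,i-1]}\Xi_{[i+1,b]}$. So the $\Xi_J$ are consistent probability densities with respect to uniform measure. They define a stationary 1-dependent sequence with uniform marginals.

The conditional density of $d_0$ given the other digits in $[a,b]$ is $\Xi_{[a,b]}/(\Xi_{[a,-1]}\Xi_{[1,b]})$. Expand the numerator according to the interval containing $0$, of which there are at most $N$. The ratio bound and its mirror image show that each such interval contributes at most $4|\varepsilon|$ in absolute value. So the conditional density lies in $[1-\kappa,1+\kappa]$. By martingale convergence, the same holds given all other digits.

The right side of (16) is $\kappa$-Lipschitz in the ratios, for the maximum norm. Induction gives
$$|r_{a,b}-r_{a',b}|\le8|\varepsilon|\kappa^{\lfloor(b-a)/N\rfloor}\qquad(a'<a\le b).$$
So the memory coefficient at distance $n$ is at most $\kappa^{\max(1,n/N)}$.

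### Combining digits

Take independent digit sequences $d^{(j)}$, $j\ge1$, with parameters $N_j,M_j,\varepsilon_j,\kappa_j$. Require $N_{j+1}\ge2N_j$ and $\kappa_j\le2^{-j-1}$. Put $q_1=1$, $q_{j+1}=q_jM_j$, and
$$Z_i=2+\sum_{j\ge1}d_i^{(j)}/q_{j+1}.$$
This sequence is stationary and 1-dependent. Each $Z_i$ is uniform on $[2,3]$ and determines its digits almost surely. Its conditional density given the other spacings lies between $\prod(1-\kappa_j)\ge\frac12$ and $\prod(1+\kappa_j)\le2$. Moreover,
$$\delta(n)\le\sum_j\kappa_j^{\max(1,n/N_j)}.\tag{17}$$

**Claim.** *If each $N_j/q_j^2$ exceeds a suitable absolute constant, the signs of the $\varepsilon_j$ can be chosen so that*
$$\sup_{N_j\le t\le4N_j}|\Gamma(t)|\ge c\,\kappa_j\,q_j^{-2}N_j^{-2}\qquad\text{for all }j.\tag{18}$$

Fix $j$ and drop it from the notation. Let $h(x)=(\frac12-|x|)_+$. By (13), for $t>1$,
$$\mu\Gamma(t)=\sum_{n\ge1}\mathbb Eh(S_n-t)-\frac1{4\mu}.$$
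Fix a smooth $\omega:\mathbb R\to[0,1]$ that equals $1$ on $[1.9,3.1]$ and is supported in $[1.5,3.5]$. Put $\varphi(t)=\mathrm e(qt)\omega(t/N)$. Then $(h*\varphi)(x)=\mathrm e(qx)v(x)$, where
$$v(x)=\int h(u)\,\mathrm e(-qu)\,\omega((x-u)/N)\,du .$$
Since $q$ is odd, $v=(\pi q)^{-2}$ on $[2N,3N]$. Also, $v$ vanishes on $[4N,\infty)$, and $|v^{(p)}|\le CN^{-p}$ for $p\le3$, with $C$ absolute.

Only indices $n<2N$ contribute to $\int\Gamma\varphi$. On such a window, the digits of higher levels are independent and uniform. The digits of level $j$ have density
$$1+\varepsilon\sum_{I\subset[1,n],\,|I|=N}\ \sum_\pm\mathrm e(\pm d_I/M),$$
where $I$ ranges over intervals. Therefore $\mu\int\Gamma\varphi=B+\varepsilon R$, where $B$ and $R$ do not depend on $\varepsilon_j,\varepsilon_{j+1},\dots$, and
$$R=\sum_{N\le n<2N}\sum_I\sum_\pm\mathbb E_0\big[\mathrm e(\pm d_I/M)\,\mathrm e(qS_n)\,v(S_n)\big].$$
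Under $\mathbb E_0$, the digits of level $j$ are independent and uniform.

Modulo $1$ we have $qZ_i=d_i/M+\theta_i$, where $\theta_i\in[0,1/M]$ depends only on higher levels. Consider the term with $n=N$ and the minus sign. It equals $(\pi q)^{-2}\mathbb E\,\mathrm e(\theta_1+\dots+\theta_N)$. Since $N/M<\frac16$, its real part is at least $1/(2\pi^2q^2)$.

In each other term, condition on all levels except $j$. The integrand is a constant of modulus one times $v(S_n)\prod_i\mathrm e(k_id_i/M)$, with $k_i\in\{0,1,2\}$. A factor with $k_i\ne0$ has mean zero. If at least $p$ of the $k_i$ are nonzero, where $p\le3$, we may therefore replace $v(S_n)$ by its mixed difference in $p$ such digits. That difference is $O(N^{-p})$.

The number of nonzero $k_i$ is $n$ for the plus sign and $n-N$ for the minus sign. So five terms are $O(N^{-1})$, and the remaining $O(N^2)$ terms are $O(N^{-3})$. Thus
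$$|R|\ge\frac1{2\pi^2q^2}-\frac CN\ge\frac c{q^2}.$$
Choose the signs successively so that $|B+\varepsilon R|\ge|\varepsilon R|$ at each level. Since $\int|\varphi|\le2N$ and $|\varepsilon|=\kappa/(4N)$, the claim follows.

### Choice of parameters

The number $q_j$ depends only on earlier levels, so $N_j$ may be taken as large as we wish relative to it.

For (a), take $\kappa_j=2^{-j-1}$ and $\log N_j\ge2^jq_j^2$, and apply (18).

For (b), take $\kappa_j=e^{-N_j/j}$. In addition to the earlier requirements, choose $N_j$ so large that $e^{-m/j}\le2^{-j}\gamma_m$ for all $m\ge N_j$. Then (17) gives $\delta(n)\le\gamma_n$, while the right side of (18) is $e^{-o(N_j)}$. ∎

## 8. Proof of Theorem 3

Here $\delta(n)=0$ for $n\ge k$, so sufficiency follows from Theorem 1. Conversely, assume $\beta_\Phi(t)\le Ce^{-ct}$. We use the construction of Section 6, in which now $H=Z_0$.

**Necessity of (H4).** Fix $t>0$ with $\beta_\Phi(t)<1$. Let $x_-$ be the last point in $(-\infty,0]$ and $x_+$ the first point in $(t,\infty)$. Let $Z^-$ be the sequence of spacings to the left of $x_-$, and $Z^+$ the sequence to the right of $x_+$.

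The pair $(x_+-t,Z^+)$ has the law of $(y,Z_{>0})$. So $x_+$ has an absolutely continuous law given $Z^+$. If the two half-lines are made independent, $x_+-x_-$ therefore has an absolutely continuous law given $(Z^-,Z^+)$.

The true joint law and the independent law have a nonzero common part. Split this part according to the number $r$ of spacings between $x_-$ and $x_+$ under $\mathbb P^*$. For some $r$, a nonzero part of the $\mathbb P^*$-law of
$$(Z_{<0},\ Z_0+\dots+Z_{r-1},\ Z_{\ge r})$$
has its middle coordinate absolutely continuous given the other two. The law of $Z$ under $\mathbb P^*$ is absolutely continuous with respect to $\mathbb P$, so (H4) follows.

**Necessity of (H3).** For $n\in\mathbb Z$, let $Y_n$ consist of the distance from $n$ to the next point of $\Phi$, together with the $k$ spacings that follow that point. Under $\mathbb P^*$ this is a stationary Markov chain. It is ergodic because $\Phi$ is mixing. Call its kernel $P$ and its invariant law $\pi$.

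Choose an integer $L$ such that the set $B$ of states with coordinate sum at most $L$ has $\pi(B)>0$. The event $\{Y_0\in B\}$, and the value of $Y_0$ on it, are determined by $\Phi|_{(-\infty,L]}$. Hence, for $n>L$,
$$\int_B\|P^n(x,\cdot)-\pi\|\,\pi(dx)\le\beta_\Phi(n-L).$$
For small $c>0$, the sum $\sum_ne^{cn}\|P^n(x,\cdot)-\pi\|$ is thus finite almost everywhere on $B$. It is therefore bounded on some $G'\subset B$ with $\pi(G')>0$.

Apply Lemma 5 on the bounded measurable functions on $G'$, with $U_nf=P^n(1_{G'}f)$ and $F_n$ the first-return operators. Here $\|F(s)\|\le1$. We find that the return time $\tau$ to $G'$ has an exponential tail, uniformly over starting points in $G'$. It also has an exponential tail from stationarity, by ergodicity and the identity $\mathbb P^*(\tau=n)=\mathbb P^*(Y_0\in G',\tau\ge n)$.

Consequently, outside probability $Ce^{-cn}$, the chain visits $G'$ at least $L(n+1)$ times during $[1,C_1n]$. A visit at time $i$ supplies a point of $\Phi$ in $(i,i+L]$, and each point is supplied at most $L$ times. Thus $\mathbb P^*(y+S_n>C_2n)\le Ce^{-cn}$. Integrating over $y\in(Z_0-1,Z_0]$ gives
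$$\mathbb P(Z_0\ge1,\ Z_0+S_n>C_2n+1)\le Ce^{-cn}.$$
If $S_n>(C_2+2)n$, there is a first $i\in[1,n]$ with $Z_i\ge1$, and it satisfies $Z_i+\dots+Z_{i+n}>C_2n+1$. A union bound over $i$ proves (H3). ∎

## References

1. G. Alsmeyer and V. Hoefs, Markov renewal theory for stationary $(m+1)$-block factors: convergence rate results, *Stochastic Process. Appl.* 98 (2002).
2. H. C. P. Berbee, *Random Walks with Stationary Increments and Renewal Theory*, Mathematical Centre Tracts 112, 1979.
3. R. C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions, *Probab. Surv.* 2 (2005).
4. X. Bressaud, R. Fernández and A. Galves, Decay of correlations for non Hölderian dynamics. A coupling approach, *Electron. J. Probab.* 4 (1999).
5. Y. J. Chan, M. Heydenreich and S. Jansen, Markov renewal theory for transfer operators and point processes on the line, arXiv:2605.21638 (2026).
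6. F. Comets, R. Fernández and P. A. Ferrari, Processes with long memory: regenerative construction and perfect simulation, *Ann. Appl. Probab.* 12 (2002).
7. C.-D. Fuh, Uniform Markov renewal theory and ruin probabilities in Markov random walks, *Ann. Appl. Probab.* 14 (2004).
8. L. Heinrich, Bounds for the absolute regularity coefficient of a stationary renewal process, *Yokohama Math. J.* 40 (1992).
9. D. G. Kendall, Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices, in *Probability and Statistics: The Harald Cramér Volume*, 1959.
10. E. Nummelin and P. Tuominen, Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory, *Stochastic Process. Appl.* 12 (1982).
11. O. Sarig, Subexponential decay of correlations, *Invent. Math.* 150 (2002).
12. A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005).
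13. C. Stone, On absolutely continuous components and renewal theory, *Ann. Math. Statist.* 37 (1966).
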